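\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\hK}{\widehat K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title[Neighbourly Moment-Angle Complexes]{Neighbourly Moment-Angle Complexes and the Exact Range of their Splitting Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 55U10, 13F55}
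\keywords{moment-angle complex, neighbourly simplicial complex, Golod ring, co-$H$-space, Whitehead product}

\begin{abstract}
The homotopy Golod condition on a simplicial complex $K$ is the binary case of the vanishing of certain stable Massey products. Let $r,k\geq2$, and let $K$ be $k$-neighbourly on $n$ vertices. We prove that the products of order at most $r$ decide whether $\Z_K$ is a co-$H$-space if $n<(r+1)(k+1)$ or $\dim K\leq(r+1)(k-1)$, and that both bounds are optimal for every $r$ and $k$. For $k\geq 4$, five more vertices allow counterexamples that are Golod over every field.
\end{abstract}
\maketitle

\section{Introduction}

Over a field $\kk$, a graded quotient $R$ of $\kk[v_1,\ldots,v_n]$ is called \emph{Golod} when $\mathrm{Tor}^+_{\kk[v_1,\ldots,v_n]}(R,\kk)$ has no non-zero products or Massey products. A simplicial complex $K$ on $[n]$ inherits the name from its Stanley--Reisner ring. In this case the Tor algebra, with its Massey products, is the cohomology of the moment-angle complex $\Z_K$ \cite{BBP,Franz}. It is assembled from the full subcomplexes $K_I$, and its product comes from the inclusions
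\[
\iota_{I,J}\colon |K_{I\cup J}|\longrightarrow|K_I*K_J|
\]
for disjoint non-empty $I$ and $J$. Thus $K$ is Golod whenever $\Z_K$ is a co-$H$-space, and by \cite[Theorem 1.3]{IK} the latter happens exactly when
\begin{equation}\label{ESplit}
\Z_K\simeq\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma^{|I|+1}|K_I|.
\end{equation}
The Golod property was conjectured to imply \eqref{ESplit}, but Iriye and Yano \cite{IY} found a counterexample.

Call $K$ \emph{homotopy Golod} if every $\iota_{I,J}$ is stably nullhomotopic, and \emph{$k$-neighbourly} if any set of at most $k$ vertices is a face. Beben and Grbi\'c \cite{BG2} proved that the homotopy Golod condition is necessary for \eqref{ESplit}, and that it is sufficient when $K$ is $\frac n3$-neighbourly, that is, when $n<3(k+1)$. (They ask that $\Sigma^{|I\cup J|}\iota_{I,J}$ be nullhomotopic, which is the same by the Freudenthal theorem.) Iriye and Kishimoto \cite[Theorem 1.6]{IK} showed that no condition is needed when $\dim K\leq2(k-1)$. We determine how much is needed for every $n$ and $k$.

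In Section~\ref{SOperations} we attach to each sequence of $t\geq2$ disjoint non-empty sets of vertices a stable homotopy class
\[
\mu_{I_1,\ldots,I_t}\colon\Sigma^{t-2}|K_{I_1\cup\cdots\cup I_t}|\longrightarrow|K_{I_1}*\cdots*K_{I_t}|.
\]
It is defined, with no indeterminacy, as soon as the classes of all shorter sequences vanish, and $\mu_{I,J}=\pm\iota_{I,J}$. We say that $K$ is \emph{homotopy Golod of order $r$} if these classes vanish for all $t\leq r$. Order $2$ is then the condition above, and order $1$ is no condition.

\begin{theorem}\label{TMain}
Let $r\geq2$. Suppose that $K$ does not have $r+1$ pairwise disjoint minimal non-faces $g_0,\ldots,g_r$ such that
\[
|g_j|\geq3\text{ for all }j\qquad\text{and}\qquad\sum_{j=0}^r(|g_j|-2)<\dim K.
\]
Then $\Z_K$ is a co-$H$-space if and only if $K$ is homotopy Golod of order $r$.
\end{theorem}

For neighbourly complexes this gives the exact range, in the number of vertices and in the dimension at once.

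\begin{theorem}\label{TSharp}
Let $r,k\geq2$.
\begin{itemize}
\item[(i)] Let $K$ be $k$-neighbourly on $n$ vertices, with
\[
n<(r+1)(k+1)\qquad\text{or}\qquad\dim K\leq(r+1)(k-1).
\]
Then $\Z_K$ is a co-$H$-space if and only if $K$ is homotopy Golod of order $r$. For $k=2$ the neighbourliness assumption can be dropped.
\item[(ii)] For every $n\geq(r+1)(k+1)$ there is a $k$-neighbourly complex $K$ on $n$ vertices, of dimension $(r+1)(k-1)+1$, which is homotopy Golod of order $r$ and for which $\Z_K$ is not a co-$H$-space.
\end{itemize}
\end{theorem}

Assuming the Golod property as well gains at most five vertices.

\begin{theorem}\label{TGolod}
Let $r\geq1$, $k\geq4$ and $n\geq(r+1)(k+1)+5$. There is a $k$-neighbourly complex $K$ on $n$ vertices which is Golod over every field and homotopy Golod of order $r$, and for which $\Z_K$ is not a co-$H$-space.
\end{theorem}

The example of \cite{IY} is not homotopy Golod. Theorem~\ref{TGolod} shows that \eqref{ESplit} can fail even for complexes that are \emph{stably homotopy Golod} in the sense of \cite{IK,IY}, meaning both Golod and homotopy Golod. We do not determine the least possible $n$ in Theorem~\ref{TGolod}.

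\begin{example}
Take $r=2$. The conclusion of the theorem of Beben and Grbi\'c holds for every complex without three disjoint minimal non-faces of size at least $3$, and so for every complex on at most eight vertices. It also holds for every $k$-neighbourly complex of dimension at most $3k-3$, however many vertices it has. On the other hand, for each $n\geq9$ it fails for some $(\lfloor\frac n3\rfloor-1)$-neighbourly complex. Among $\frac n4$-neighbourly complexes, the only further obstructions are the triple operations.
\end{example}

\begin{example}
For $r=k=2$, the complex of Proposition~\ref{PFinal} has vertex set $[9]$. Its non-faces are the sets containing one of
\[
123,\quad456,\quad789,\quad1245,\quad1345,\quad1478,\quad2378,\quad5678,
\]
or containing $7$ together with a $3$-subset of $[6]$ that includes $14$, $23$ or $56$. It is $2$-neighbourly and homotopy Golod, and $\Z_K$ is not a co-$H$-space.
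\end{example}

\begin{remark}
Coherent nullhomotopies indexed by ordered partitions, and the proof by scanning that they imply \eqref{ESplit}, are due to Beben and Grbi\'c \cite{BG1}. The sufficiency half of Proposition~\ref{PCriterion} is a stable form of their result, phrased with Milgram's permutohedra \cite{Milgram}. Katth\"an \cite{Ka} found a ring with trivial products and a non-trivial triple Massey product, whose polarisation is $2$-neighbourly on nine vertices. This is the cohomological precursor of Theorem~\ref{TSharp}(ii) for $r=k=2$, and it suggested the complex in Section~\ref{SFinal}. He also bounded the order of the Massey products needed to test Golodness, and Lemma~\ref{LEdge} is a homotopy version of his lemma on missing edges. The idea of using the Hopf map to escape cohomology is from \cite{IY}. Massey products of every order are known to occur in moment-angle complexes \cite{Lim,GL}. Our examples must in addition have all shorter operations stably trivial on all full subcomplexes.
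\end{remark}

\section{Some Background}

\subsection{Conventions}

Spaces are pointed and of finite homotopy type. A \emph{suspension} is any space homotopy equivalent to one. We write $X\rtimes Y=X\wedge Y_+$ and $X\ltimes Y=X_+\wedge Y$. The group $\{X,Y\}$ of stable classes is zero if, for some $c$, we have $\tilde H^i(X;G)=0$ for all $i\geq c$ and all $G$, and $\tilde H_i(Y)=0$ for $i<c$. A stable map $\Phi$ \emph{vanishes on} a map $f$ if the composite of suitable suspensions of $f$ and $\Phi$ is stably trivial.

For pairs of spaces put $(X,X')\bx(Y,Y')=X\times Y'\cup X'\times Y$. This construction respects homotopies of maps of pairs. If the pairs are connected $CW$-pairs and both inclusions are nullhomotopic, then by \cite[Lemma 3.3]{GT}
\begin{equation}\label{EGT}
(X,X')\bx(Y,Y')\simeq(X'*Y')\vee(X\rtimes Y')\vee(X'\ltimes Y).
\end{equation}
This is a suspension if $X$ and $Y$ are.

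The full simplex on a set $I$ is $\Delta^I$. Every element of the index set of $K$ is assumed to be a vertex. The full subcomplex $K_I$ has index set $I$. Other subcomplexes keep the index set of the ambient complex, even if they have fewer vertices.

\subsection{Moment-Angle Complexes}

For a complex $X$ on $I$, the space $\Z_X\subseteq(D^2)^I$ consists of the points whose coordinates in the open disc are indexed by a face of $X$. Using $(D^1,S^0)$ in place of $(D^2,S^1)$ gives $\R\Z_X$. Basepoints lie in $S^1$ and $S^0$, and we identify $(D^2,S^1)$ with $S^1\wedge(D^1,S^0)$. The space $\Z_K$ is $2$-connected, and it retracts onto each $\Z_{K_I}$.

Let $\hZ_X$ and $\widehat X$ be the images of $\Z_X$ and $\R\Z_X$ in $(D^2)^{\wedge I}$ and $(D^1)^{\wedge I}$. Then $\hZ_X\cong\Sigma^{|I|}\widehat X$ and $\widehat X\cong\Sigma|X|$, compatibly with inclusions \cite{BBCG,BG2}. Let $q_J\colon\Z_X\to\hZ_{X_J}$ be projection followed by the quotient map. By \cite{BBCG}, the sum of the maps $\Sigma q_J$ is a homotopy equivalence
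\begin{equation}\label{EBBCG}
\Sigma\Z_X\longrightarrow\bigvee_{\emptyset\neq J\subseteq I}\Sigma\hZ_{X_J},
\end{equation}
natural for inclusions of subcomplexes. In particular each $q_J$ has a stable section.

For an ordered partition $\pi=(I_1,\ldots,I_t)$ of $I$ into non-empty blocks, put
\[
\hK_\pi=\hK_{I_1}\wedge\cdots\wedge\hK_{I_t}\cong\Sigma|K_{I_1}*\cdots*K_{I_t}|.
\]
This subspace of $(D^1)^{\wedge I}$ grows when $\pi$ is refined. It is contractible if some block is a face. Otherwise let $m_j$ be the least size of a non-face in $I_j$. Then $K_{I_j}$ contains the whole $(m_j-2)$-skeleton of $\Delta^{I_j}$, so
\begin{equation}\label{EConn}
\tilde H_i(\Sigma^{|I|-t}\hK_\pi)=0\qquad\text{for }i<|I|+\sum_{j=1}^t(m_j-2).
\end{equation}

\begin{lemma}\label{LNull}
Let $N\subseteq X$ be complexes on a linearly ordered set. Suppose that $\{v\}\cup\{u\in\sigma\mid u>v\}\in X$ for every index $v$ and every $\sigma\in N$. Then $\Z_N\to\Z_X$ is nullhomotopic.
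\end{lemma}

\begin{proof}
Move the coordinates linearly to the basepoint, one at a time, in increasing order. The hypothesis keeps this homotopy in $\Z_X$.
\end{proof}

\subsection{The Higher Operations}\label{SOperations}

The permutohedron $\Pi_I\subset\R^I$ is the convex hull of the bijections $I\to\{1,\ldots,|I|\}$. It has a face
\[
\Pi_\pi\cong\Pi_{I_1}\times\cdots\times\Pi_{I_t}
\]
of dimension $|I|-t$ for each ordered partition $\pi$, spanned by the bijections that list the blocks in order. Smaller faces correspond to refinements. Define
\[
\cP_I=\bigcup_\pi(\Pi_\pi)_+\wedge\hK_\pi\ \subseteq\ (\Pi_I)_+\wedge(D^1)^{\wedge I},
\]
and let $\cP_I^{>t}$ be the union over the partitions with more than $t$ blocks. Then
\[
\cA_I^t:=\cP_I^{>t-1}/\cP_I^{>t}\cong\bigvee_{\pi\text{ with }t\text{ blocks}}\Sigma^{|I|-t}\hK_\pi.
\]
With $\cQ_I^r=\cP_I^{>1}/\cP_I^{>r}$, there is a cofibration sequence
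\[
\cQ_I^r\longrightarrow\cP_I/\cP_I^{>r}\longrightarrow\Sigma^{|I|-1}\hK_I\xrightarrow{\ \Phi_I^r\ }\Sigma\cQ_I^r.
\]
We regard $\Phi_I^r$ as a stable class. It vanishes exactly when the preceding map has a stable section. For $t\leq r$, the class $\Phi_I^t$ is a projection of $\Phi_I^r$. We omit $r$ from the notation when $r\geq|I|$.

\begin{definition}
$K$ is \emph{homotopy Golod of order $r$} if $\Phi_I^r=0$ for every non-empty set $I$ of vertices.
\end{definition}

\begin{lemma}
Let $r\geq2$. If $K$ is homotopy Golod of order $r-1$, then $\Phi_I^r$ has a unique stable lift to $\Sigma\cA_I^r$.
\end{lemma}

\begin{proof}
A lift exists because $\Phi_I^{r-1}=0$. For uniqueness it is enough to find a stable section of $\cQ_I^r\to\cQ_I^{r-1}$. Let $\pi=(I_1,\ldots,I_t)$ with $2\leq t<r$. The part of $\cP_I$ over $\Pi_\pi$ is $\bigwedge_j\cP_{I_j}$. Cutting one $I_j$ into at least $r$ blocks gives more than $r$ blocks in all, so the inclusion of this part induces a map
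\[
\bigwedge_j\bigl(\cP_{I_j}/\cP_{I_j}^{>r-1}\bigr)\longrightarrow\cP_I^{>t-1}/\cP_I^{>r}.
\]
Composing with the stable sections given by $\Phi_{I_j}^{r-1}=0$, we obtain a lift of the summand $\Sigma^{|I|-t}\hK_\pi$ of $\cA_I^t$. These lifts add up to a stable map $\bigvee_{2\leq t<r}\cA_I^t\to\cQ_I^r$. Its projection to $\cQ_I^{r-1}$ is an equivalence on filtration quotients, and hence an equivalence.
\end{proof}

The components of this lift, suitably desuspended, are the classes $\mu_{I_1,\ldots,I_r}$ of the introduction. So the two descriptions of order $r$ agree. For $r=2$, the component of $\Phi_I^2$ at $\pi$ is the collapse of $\bd\Pi_I$ onto the facet $\Pi_\pi$, smashed with the inclusion $\hK_I\to\hK_\pi$. Hence $\mu_{I_1,I_2}=\pm\iota_{I_1,I_2}$.

\subsection{Criteria for Splitting}

The same construction applies to any space $Y$. Replace $\hK_\pi$ by the subspace of $Y^{\wedge I}$ of points that are constant on each block of $\pi$, which is a copy of $Y^{\wedge t}$. This gives $\cP_I(Y)$, $\cQ_I^r(Y)$ and a class
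\[
\Phi_I^r(Y)\colon\Sigma^{|I|-1}Y\longrightarrow\Sigma\cQ_I^r(Y),
\]
all natural in $Y$.

\begin{lemma}\label{LNatural}
\begin{itemize}
\item[(i)] If $\Phi_I^r(Y)=0$, then $\Phi_I^r$ vanishes on $q_If$ for every map $f\colon Y\to\Z_K$.
\item[(ii)] If $Y$ is a suspension, then $\Phi_I(Y)=0$.
\item[(iii)] If $X\subseteq K_I$ and $\Z_X\to\Z_{K_I}$ factors up to homotopy through a suspension, then $\Phi_I$ vanishes on the inclusion $\widehat X\to\hK_I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply $f$ and then the $i$th coordinate projection to the $i$th factor of $Y^{\wedge I}$. This gives a filtered map $\cP_I(Y)\to\Sigma^{|I|}\cP_I$, which induces $\Sigma^{|I|-1}(q_If)$ on the quotient for $t=1$.

(ii) By naturality we may take $Y=S^1\wedge Y'$, where $S^1$ is $\R$ with the complement of $(-1,1)$ collapsed. For $y$ in the affine hull $\aff\Pi_I$, let $\kappa(y)$ be the nearest point of $\Pi_I$, and put $\lambda=y-\kappa(y)$. If $\kappa(y)$ lies in the relative interior of $\Pi_\pi$, then $\lambda$ is orthogonal to $\Pi_\pi$, and so is constant on the blocks of $\pi$. Therefore
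\[
(y,s\wedge x)\longmapsto\bigl(\kappa(y),((s+\lambda_i)\wedge x)_{i\in I}\bigr)
\]
takes values in $\cP_I(Y)$. Since $\sum_i\lambda_i=0$, the value is the basepoint unless $|s|<1$ and all $|\lambda_i|<2$. So we get a map $S^{|I|-1}\wedge Y\to\cP_I(Y)$, where the sphere is the one-point compactification of $\aff\Pi_I$. Its projection to $(\Pi_I/\bd\Pi_I)\wedge Y$ is the evident collapse, which is a homotopy equivalence.

(iii) This follows from (i) and (ii), as $\Z_X\to\hZ_X$ has a stable section.
\end{proof}

\begin{proposition}\label{PCriterion}
If $\Phi_I=0$, there is a map $s_I\colon\hZ_{K_I}\to\Z_{K_I}$ such that $q_Is_I$ is a homology isomorphism. The space $\Z_K$ is a co-$H$-space if and only if $\Phi_I=0$ for all $I$.
\end{proposition}

\begin{proof}
Let
\[
C=\bigcup_\pi\Pi_\pi\times\R\Z_{K_{I_1}}\times\cdots\times\R\Z_{K_{I_t}}\ \subseteq\ \Pi_I\times(D^1)^I.
\]
This time let $S^1$ be $\R$ with the complement of $(-\frac12,\frac12)$ collapsed. If $y\in\Pi_\pi$ and $i,j$ lie in different blocks, then $|y_i-y_j|\geq1$. So for any $s$, the indices with $|s-y_i|<\frac12$ lie in a single block, and there is a scanning map
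\[
\gamma\colon\Sigma(C_+)\longrightarrow\Z_{K_I},\qquad\gamma(s,y,x)=((s-y_i)\wedge x_i)_{i\in I}.
\]
Sending $x_i$ to the basepoint defines commuting idempotents of $C_+$, and $\cP_I$ is obtained by collapsing their images in turn. Each step collapses a retract, so $\Sigma(C_+)\to\Sigma\cP_I$ has a right homotopy inverse. Composing this with $\gamma$ gives $\gamma'\colon\Sigma\cP_I\to\Z_{K_I}$.

The map $q_I\gamma$ is trivial when some $x_i$ is the basepoint or $y\in\bd\Pi_I$. It follows that $q_I\gamma'$ is homotopic to
\[
\Sigma\cP_I\longrightarrow\Sigma(\Pi_I/\bd\Pi_I)\wedge\hK_I\xrightarrow{\ g\wedge1\ }(S^1)^{\wedge I}\wedge\hK_I,
\]
where $g(s,y)=(s-y_i)_i$. This formula is an affine isomorphism $\R\times\aff\Pi_I\to\R^I$, and the preimage of the open cube lies over the interior of $\Pi_I$. Hence $g$ has degree $\pm1$.

If $\Phi_I=0$, the first map in the display has a stable section. The space $\Sigma\cP_I$ is $|I|$-connected, since each $\hK_J$ is connected, and $\dim\hZ_{K_I}\leq2|I|$. By the Freudenthal theorem the section is represented by a map $\hZ_{K_I}\to\Sigma\cP_I$. Its composite with $\gamma'$ is the required $s_I$.

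Suppose that every $\Phi_I$ is zero. The map $q_Js_I$ is constant unless $J\subseteq I$. So by \eqref{EBBCG} the maps $s_I$ give a homology isomorphism $\bigvee_I\hZ_{K_I}\to\Z_K$. The spaces are simply connected, and \eqref{ESplit} follows. Conversely, if $\Z_K$ is a co-$H$-space, then so is each retract $\Z_{K_I}$. These are suspensions by \eqref{ESplit}, and Lemma~\ref{LNatural}(iii) gives $\Phi_I=0$.
\end{proof}

\section{Proof of Theorem~\ref{TMain}}

\begin{lemma}\label{LEdge}
Let $K$ be homotopy Golod. If $I$ is minimal with $\Phi_I\neq0$, then $K_I$ is $2$-neighbourly.
\end{lemma}

\begin{proof}
Suppose that $\{v,w\}\subseteq I$ is not a face, and let $J=I-\{v,w\}$. Then $J\neq\emptyset$, as otherwise $\Z_{K_I}=S^3$. The complex $K_I$ is the union of $K_{I-v}$ and $K_{I-w}$ along $K_J$. Mapping these two pieces into the two cones of $K_{\{v,w\}}*K_J$ gives a homotopy cofibration
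\[
|K_{I-v}|\vee|K_{I-w}|\longrightarrow|K_I|\xrightarrow{\ \iota_{\{v,w\},J}\ }\Sigma|K_J|.
\]
So the first map has a stable section.

By minimality and Proposition~\ref{PCriterion}, $\Z_{K_{I-v}}$ is a suspension. Regarded as a complex on $I$, the piece $K_{I-v}$ has moment-angle complex $\Z_{K_{I-v}}\times S^1$. The circle is nullhomotopic in $\Z_{K_I}$, so the inclusion factors up to homotopy through the suspension $\Z_{K_{I-v}}\rtimes S^1$. The same holds for $w$. By Lemma~\ref{LNatural}(iii), $\Phi_I$ vanishes on both pieces, and hence $\Phi_I=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMain}]
Necessity follows from Proposition~\ref{PCriterion}. Suppose that $K$ is homotopy Golod of order $r$ and that $\Z_K$ is not a co-$H$-space. Choose $I$ minimal with $\Phi_I\neq0$. Since $\Phi_I^r=0$, the class $\Phi_I$ lifts to $\Sigma\cP_I^{>r}$. Therefore
\[
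\{\Sigma^{|I|-2}\hK_I,\ \Sigma^{|I|-t}\hK_\pi\}\neq0
\]
for some $\pi=(I_1,\ldots,I_t)$ with $t>r$. No block is a face, so we may choose a non-face $g_j$ of least size in each $I_j$. Lemma~\ref{LEdge} gives $|g_j|\geq3$. The source has dimension at most $|I|+\dim K-1$, so \eqref{EConn} gives $\sum_j(|g_j|-2)<\dim K$. Any $r+1$ of the $g_j$ now contradict the hypothesis.
\end{proof}

\section{Proofs of Theorems~\ref{TSharp} and~\ref{TGolod}}

Put $m=k+1\geq3$ and $M=2m-1$, so that $\Z_{\bd\Delta^a}=S^M$ when $|a|=m$. We first find a simplicial sphere in a split complex whose inclusion represents an iterated Whitehead product of length $r$. We then add $m$ vertices so as to kill a product of length $r+1$, without creating any shorter obstruction.

\subsection{Spheres and Whitehead Products}

Let $L$ be a PL sphere with vertex set $V$ and $\dim L\geq1$. The complex $\Z_L$ has dimension $d=|V|+\dim L+1$, with one $d$-cell for each facet of $L$. By \eqref{EBBCG}, $H^d(\Z_L)\cong H_d(\Z_L)\cong\mathbb Z$, and the fundamental class $[\Z_L]$ is a signed sum of all the $d$-cells. By Hopf's classification theorem, any map $\rho\colon\Z_L\to S^d$ of degree $\pm1$ is homotopic to the collapse onto a suitably oriented $d$-cell. We write $\eta$ for the Hopf map and its suspensions.

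\begin{definition}\label{DPair}
A \emph{Whitehead pair of length $s$} consists of an $(m-1)$-neighbourly complex $A$ on $V=a_1\sqcup\cdots\sqcup a_s$, a PL sphere $L\subseteq A$ with vertex set $V$ and $\dim L\geq1$, and maps $j_i\colon S_i\to\Z_{A_{a_i}}$ from spheres of dimension at least $3$, subject to the following conditions. Here $W=S_1\vee\cdots\vee S_s$, the maps $e_i\colon S_i\to W$ are the inclusions, and $j\colon W\to\Z_A$ is given by the $j_i$.
\begin{itemize}
\item[(a)] $\Z_A$ is a suspension.
\item[(b)] Each $j_i$ has a left homotopy inverse, and factors up to homotopy through the moment-angle complex of the $(m-2)$-skeleton of $A_{a_i}$.
\item[(c)] The inclusion $\Z_L\to\Z_A$ is homotopic to $jw\rho$, where $\rho\colon\Z_L\to S^d$ has degree $\pm1$ and
\[
w=[\cdots[[\theta,e_2],e_3],\ldots,e_s],\qquad\theta=e_1\ \text{ or }\ \theta=e_1\eta.
\]
\end{itemize}
\end{definition}

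For $|a|=m$, the choice $A=L=\bd\Delta^a$ is a Whitehead pair of length $1$ with $\theta=e_1$.

\begin{lemma}\label{LStep}
A Whitehead pair $(A,L)$ of length $s$ yields a Whitehead pair $(A',L')$ of length $s+1$ with the same $\theta$, with $m$ more vertices, and with $\dim L'=\dim L+m-2$.
\end{lemma}

\begin{proof}
Choose a facet $\phi$ of $L$. Take a new set $b$ of $m$ vertices, and distinct facets $\phi_b$ and $\psi$ of $\bd\Delta^b$. Put
\begin{align*}
F&=L-\{\phi\},&E&=\bd\Delta^\phi,&N&=\Delta^\phi\cup\{\{v\}\mid v\in V\},\\
F_b&=\bd\Delta^b-\{\phi_b\},&E_b&=\bd\Delta^{\phi_b},&N_b&=\bd\Delta^b-\{\psi\},
\end{align*}
and define
\[
A'=A*N_b\cup N*\bd\Delta^b,\qquad L'=F*E_b\cup E*F_b.
\]
Then $L'\subseteq A'$ is the boundary of the PL ball $F*F_b$. It contains every vertex and has the stated dimension. A non-face of $A'$ contains a non-face of $A$, or $b$, or $\psi$ and two further vertices. So $A'$ is $(m-1)$-neighbourly. Also $A'_V=A$ and $A'_b=\bd\Delta^b$, and (b) holds with $j_{s+1}$ the identity of $S^M$.

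The inclusions
\[
\Z_E\to\Z_N,\qquad\Z_N\to\Z_A,\qquad\Z_{E_b}\to\Z_{N_b}
\]
are nullhomotopic by Lemma~\ref{LNull}, on listing the vertices of $\phi$ or $\phi_b$ first. The inclusion $\Z_{N_b}\to S^M$ is nullhomotopic because it is not onto. We have
\[
\Z_{A'}=(\Z_A,\Z_N)\bx(S^M,\Z_{N_b}),\qquad\Z_{L'}=(\Z_F,\Z_E)\bx(\Z_{F_b},\Z_{E_b}),
\]
so (a) follows from \eqref{EGT}.

For (c), we claim that the inclusion $(\Z_F,\Z_E)\to(\Z_A,\Z_N)$ is homotopic, as a map of pairs, to a composite
\[
(\Z_F,\Z_E)\xrightarrow{\ p\ }(D^d,S^{d-1})\xrightarrow{\ jw\ }(\Z_A,*)\subseteq(\Z_A,\Z_N)
\]
in which $p$ is an isomorphism on $H_d$. The nullhomotopy of $\Z_E$ in $\Z_N$ deforms the inclusion $(\Z_F,\Z_E)\to(\Z_L,\Z_N)$ to a map $h\colon\Z_F/\Z_E\to\Z_L$. By (c) for $(A,L)$, the inclusion in the claim is then homotopic to $jw\rho h$.

The space $\Z_{\Delta^\phi}$ is homotopy equivalent to a torus of dimension less than $d-1$. So
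\[
H_d(\Z_F,\Z_E)\cong H_d(\Z_L,\Z_{\Delta^\phi})\cong H_d(\Z_L).
\]
Since $N$ omits a facet of $L$, we have $H_d(\Z_N)=0$, and $H_d(\Z_L)$ injects into $H_d(\Z_L,\Z_N)$. Hence $h_*$ is the displayed isomorphism, and $\rho h$ is an isomorphism on $H_d$. Moreover, $H^d(\Z_F)=0$ by \eqref{EBBCG}, so the class of $\rho h$ in $H^d(\Z_F,\Z_E)$ comes from $H^{d-1}(\Z_E)$. As $\dim\Z_E=d-1$, it comes from a map $\Z_E\to S^{d-1}$. Extend this to $p\colon\Z_F\to D^d$. By Hopf's theorem, the map that $p$ induces on quotients is homotopic to $\rho h$. This proves the claim.

The same argument deforms the inclusion $(\Z_{F_b},\Z_{E_b})\to(S^M,\Z_{N_b})$ to a map $p_b$ into $(D^M,S^{M-1})$ followed by the collapse onto $(S^M,*)$. Applying $\bx$, we find that $\Z_{L'}\to\Z_{A'}$ is homotopic to
\[
\Z_{L'}\xrightarrow{\ p\bx p_b\ }S^{d+M-1}\xrightarrow{\ [jw,j_{s+1}]\ }\Z_{A'}.
\]
The first map sends the boundary of the cross product of the two relative generators to a generator. So it has degree $\pm1$.
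\end{proof}

\begin{lemma}\label{LHopf}
For $m\geq5$ there is a Whitehead pair of length $1$ on $m+5$ vertices with $\theta=e_1\eta$.
\end{lemma}

\begin{proof}
Let $T$ be the $3$-neighbourly combinatorial triangulation of $\mathbb CP^2$ on a set $V_0$ of nine vertices \cite{KB}. Let $H$ be the closed star of an edge. This is a PL $4$-ball, and by neighbourliness $L_0=\bd H$ contains every vertex. Remove one facet of $H$ from $T$ to obtain $A_0$. Then $|A_0|\simeq S^2$, and $|L_0|\to|A_0|$ is $\pm\eta$.

We show that $|(L_0)_J|\to|(A_0)_J|$ is nullhomotopic for $\emptyset\neq J\subsetneq V_0$. All non-empty full subcomplexes of $T$ and $A_0$ are simply connected. By duality, $H_3(T,T_J)\cong H^1(T_{V_0-J})=0$, and $H_2(T,T_J)\cong H^2(T_{V_0-J})$ is torsion-free. So $H_2((A_0)_J)=H_2(T_J)$ is either zero or mapped isomorphically to $H_2(T)=\mathbb Z$. The complex $(L_0)_J$ collapses to dimension at most $2$. Hence a map from it to $|(A_0)_J|$ is determined by a class in $H^2((L_0)_J;H_2(T_J))$. In the first case this group is zero. In the second case the class is detected in $|T|$, where our map factors through the ball $|H|$.

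Take a new set $P$ of $m-4$ vertices. For a complex $X$ on $V_0$, put $X^P=X*\Delta^P\cup\Delta^{V_0}*\bd\Delta^P$. Collapsing a contractible subspace and using \eqref{EBBCG}, we have, naturally in $X$,
\[
\Z_{X^P}=((D^2)^{V_0},\Z_X)\bx((D^2)^P,S^{2|P|-1})\simeq\Sigma^{2|P|}\Z_X\simeq\bigvee_{\emptyset\neq J\subseteq V_0}\Sigma^{2|P|+|J|+1}|X_J|.
\]
Define
\[
A=A_0^P,\qquad L=\bd(H*\Delta^P)=L_0*\Delta^P\cup H*\bd\Delta^P\subseteq L_0^P.
\]
The minimal non-faces of $A$ are the unions of $P$ with those of $A_0$. So $A$ is $(m-1)$-neighbourly, and (a) is clear. Let $j_1\colon S^{2m+4}\to\Z_A$ be the inclusion of the summand $J=V_0$.

By the previous paragraph, $\Z_{L_0^P}\to\Z_A$ is the projection to the summand $\Sigma^{2|P|+10}|L_0|=S^{2m+5}$ followed by $j_1\eta$. The other summands of $\Z_{L_0^P}$ have smaller dimension. The inclusion $L\to L_0^P$ is a homology isomorphism, since both complexes are unions of two contractible pieces along $L_0*\bd\Delta^P$. By \eqref{EBBCG}, the resulting map $\Z_L\to S^{2m+5}$ has degree $\pm1$. This gives (c).

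For (b), let $X_i$ be the $i$-skeleton of $\Delta^{V_0}$. The equivalence $S^2\to|A_0|$ factors through $|X_2|$, so $j_1$ factors through $\Z_{X_2^P}$. By Lemma~\ref{LNull}, the inclusion $\Z_{X_2}\to\Z_{X_3}$ extends over the cone on $\Z_{X_2}$. Therefore $(\Z_{X_3},\Z_{X_2})\to((D^2)^{V_0},\Z_{X_2})$ has a right homotopy inverse. It follows that $j_1$ factors through the moment-angle complex of $X_2*\Delta^P\cup X_3*\bd\Delta^P$, a complex of dimension $m-2$.
\end{proof}

\subsection{Attaching a Cell}

\begin{lemma}\label{LProduct}
Let $L$ and $\rho\colon\Z_L\to S^d$ be as above, and let $\ell\geq1$. Suppose that $g\colon\Z_L\times S^\ell\to Z$ restricts on $\Z_L$ to a map homotopic to $\omega\rho$. Then $\omega\vee g|_{S^\ell}$ extends to a map $S^d\times S^\ell\to Z$ which sends the fundamental class to $\pm g_*[\Z_L\times S^\ell]$.
\end{lemma}

\begin{proof}
Write $\Z_L=\Z^\circ\cup_\beta D^d$, with $\rho$ the collapse of $\Z^\circ$. By \eqref{EBBCG}, the class $[\Z_L]$ becomes spherical after one suspension. This gives an equivalence $\Sigma\Z^\circ\vee S^{d+1}\to\Sigma\Z_L$, so $\Sigma\beta$ is nullhomotopic. Since $\Sigma(X_+)\simeq\Sigma X\vee S^1$ naturally in $X$, the map $\beta\ltimes1\colon S^{d-1}\ltimes S^\ell\to\Z^\circ\ltimes S^\ell$ is homotopic to the projection onto $S^\ell$.

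We may assume that $g=\omega\rho$ on $\Z_L$. Then $g$ factors through the space $Y$ obtained from $\Z_L\times S^\ell$ by collapsing $\Z^\circ\times*$. This space is $S^d\vee(\Z^\circ\ltimes S^\ell)$ with a cell $D^d\times D^\ell$ attached. The attaching map is the projection to $S^d$ on $D^d\times S^{\ell-1}$, and is given by $\beta\ltimes1$ on $S^{d-1}\times D^\ell$. By the previous paragraph, it is homotopic to the Whitehead product of the inclusions of $S^d$ and $S^\ell$. So $S^d\vee S^\ell\to Y$ extends to a map $S^d\times S^\ell\to Y$ of degree $\pm1$ on this cell, and such a map hits a generator of $H_{d+\ell}(Y)\cong\mathbb Z$.
\end{proof}

\begin{lemma}\label{LBrunnian}
Let $W'=S_1\vee\cdots\vee S_{r+1}$ be a wedge of spheres of dimension at least $3$. Let $U=W'\cup_\alpha D^e$ with $e>\dim W'$, where $\alpha$ becomes nullhomotopic when any one $S_i$ is collapsed. Then $\Phi_I^r(U)=0$ for all $I$.
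\end{lemma}

\begin{proof}
The filtration quotients of $\cQ_I^r(U)/\cQ_I^r(W')$ are wedges of the spaces $\Sigma^{|I|-t}(U^{\wedge t}/W'^{\wedge t})$ with $2\leq t\leq r$. Their cells have dimension at least $|I|+e+1$, while $\Sigma^{|I|-1}U$ has dimension $|I|+e-1$. So $\Phi_I^r(U)$ lifts uniquely to a class $x$ with values in $\Sigma\cQ_I^r(W')$. The same dimension count applies to $W'/S_i\subset U/S_i$. The space $U/S_i$ is a wedge of spheres, so Lemma~\ref{LNatural}(ii) shows that $x$ maps to zero in $\Sigma\cQ_I^r(W'/S_i)$.

Let $\epsilon_i$ be the self-map of $\cQ_I^r(W')$ given by collapsing $S_i$, and let $\epsilon$ be the stable map $\prod_i(1-\epsilon_i)$. We have shown that $\epsilon_ix=0$ for all $i$, so $(1-\epsilon)x=0$. For $t\leq r$, each cell of $W'^{\wedge t}$ omits some $S_i$ and is fixed by the corresponding $\epsilon_i$. Hence $\epsilon$ is zero on the homology of each filtration quotient, and is nilpotent on the homology of $\cQ_I^r(W')$. Thus $1-\epsilon$ is a stable equivalence, and $x=0$.
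\end{proof}

\subsection{The Examples}\label{SFinal}

Let $(A,L)$ be a Whitehead pair of length $r$, with $r\geq2$ or $\theta=e_1\eta$. In either case $w$ is zero in reduced homology. Let $B$ be the union of $L$ and the $(m-2)$-skeleton of $A$. Take a new set $c$ of $m$ vertices, and distinct $z,z'\in c$. Let $K$ be the complex on $V\sqcup c$ whose faces are the sets $\sigma\cup\tau$ with $\tau\subsetneq c$ and
\[
\sigma\in\begin{cases}A&\text{if }z\notin\tau,\\ L&\text{if }\tau=c-z',\\ B&\text{otherwise.}\end{cases}
\]
It is $(m-1)$-neighbourly, and $K_V=A$ and $K_c=\bd\Delta^c$.

\begin{proposition}\label{PFinal}
The complex $K$ is homotopy Golod of order $r$, and $\Z_K$ is not a co-$H$-space. If $\theta=e_1\eta$, then $K$ is Golod over every field.
\end{proposition}

\begin{proof}
Let $J=I\cup C$ with $I\subseteq V$ and $C\subseteq c$. We first prove that $\Phi_J=0$ whenever $J\neq V\cup c$. By \eqref{EConn}, the reduced homology of $\cQ_J$ is zero below degree $|J|+2m-4$. Therefore:
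\begin{itemize}
\item[$(*)$] $\Phi_J=0$ if $\Phi_J$ vanishes on a stable map into $\hK_J$ whose cofibre has no cohomology, with any coefficients, above degree $2m-3$.
\end{itemize}
Note also that $\Z_{L_I}\to\Z_{A_I}$ is nullhomotopic for $I\neq V$. Indeed, it factors up to homotopy through $\rho$, and $\dim\Z_{L_I}<d$.

A minimal non-face of $K$ meets $c$ in $\emptyset$, $\{z\}$, $c-z'$ or $c$. If $C$ is none of these, then $K_J$ is a cone and $\Phi_J=0$. If $C=\emptyset$, then $\Phi_J=0$ by (a). The remaining cases are as follows.

\smallskip\noindent\emph{Case 1: $C=c-z'$.}
Choose $v\in C-z$. The faces of $K_J$ outside the star of $v$ are the sets $\sigma\cup(C-v)$ with $\sigma\in B_I-L_I$. They have at most $2m-3$ vertices. So $(*)$ applies to the trivial map.

\smallskip\noindent\emph{Case 2: $C=c$.}
For every $I$, the complexes $K_J$ and $L_I*\bd\Delta^c$ have the same faces outside their stars of $z'$. So
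\begin{equation}\label{EJoin}
|L_I*\bd\Delta^c|\longrightarrow|K_{I\cup c}|\quad\text{is a homotopy equivalence.}
\end{equation}
For $I\neq V$, the inclusion $\Z_{L_I}\times S^M\to\Z_{K_J}$ is nullhomotopic on $\Z_{L_I}$, and so factors up to homotopy through the suspension $\Z_{L_I}\ltimes S^M$. Lemma~\ref{LNatural}(iii) gives $\Phi_J=0$.

\smallskip\noindent\emph{Case 3: $C=\{z\}$ and $I\neq V$.}
Here $K_J=A_I\cup z*B_I$. The subcomplex $X=A_I\cup z*L_I$ has $\Z_X=(\Z_{A_I},\Z_{L_I})\bx(D^2,S^1)$, which is a suspension by \eqref{EGT}. So $\Phi_J$ vanishes on $\widehat X\to\hK_J$. The cofibre has dimension at most $m\leq2m-3$, and $(*)$ applies.

\smallskip\noindent\emph{Case 4: $C=\{z\}$ and $I=V$.}
Now $\Z_{K_J}=\Z_A\times S^1\cup\Z_B\times D^2$. The inclusion of $\Z_A\times S^1$ factors up to homotopy through the suspension $\Z_A\rtimes S^1$. So $\Phi_J$ vanishes on the first map of the cofibration
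\[
\widehat A\longrightarrow\hK_J\longrightarrow\Sigma\widehat B.
\]
Let $i\colon\Z_L\to\Z_B$ be the inclusion. By (b), the map $j$ lifts to $j_B\colon W\to\Z_B$. The map $i'=j_Bw\rho$ is zero in reduced homology, and by (c) the maps $i$ and $i'$ are homotopic in $\Z_A$. The product of such a homotopy with the identity of $D^2$ restricts to a map
\[
g\colon\Z_L\times S^2=\Z_L\times\bd([0,1]\times D^2)\longrightarrow\Z_{K_J}.
\]
After $\Z_A\times S^1$ is collapsed, $g$ sends the fundamental class to
\[
\pm(i_*-i'_*)[\Z_L]\times[S^2]=\pm i_*[\Z_L]\times[S^2]\in H_{d+2}(\Z_B\ltimes S^2).
\]
On $\Z_L$, the map $g$ is homotopic to $jw\rho$. On $S^2$ it is nullhomotopic, as $\Z_{K_J}$ is $2$-connected. The map given by Lemma~\ref{LProduct} therefore factors through $S^d\rtimes S^2\simeq S^d\vee S^{d+2}$. So $\pm g_*[\Z_L\times S^2]$ is represented by a map $f\colon S^{d+2}\to\Z_{K_J}$.

By Lemma~\ref{LNatural}, $\Phi_J$ vanishes on $q_Jf$. Projected to $\Sigma\widehat B$, the stable map $q_Jf$ represents, up to sign, the same homology class as the inclusion of the sphere $\Sigma\widehat L$. So the stable map into $\hK_J$ formed by $\widehat A$ and $q_Jf$ has a cofibre whose cohomology vanishes wherever that of $\Sigma(\widehat B/\widehat L)$ does. The latter space has dimension at most $m$, and $(*)$ applies.

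\smallskip
We turn to $J=V\cup c$. Put $S_{r+1}=\Z_{K_c}=S^M$ and
\[
W'=W\vee S_{r+1},\qquad\alpha=[w,e_{r+1}],\qquad U=W'\cup_\alpha D^{d+M}.
\]
Apply Lemma~\ref{LProduct} to the inclusion $\Z_L\times S^M\to\Z_K$. It shows that the map $W'\to\Z_K$, given by $j$ and the inclusion of $\Z_{K_c}$, extends to $u\colon U\to\Z_K$. By \eqref{EJoin}, $\hZ_K\simeq S^{d+M}$ and $q_Ju$ is an isomorphism on $H_{d+M}$. Since $\Sigma\alpha$ is nullhomotopic, $q_Ju$ has a stable section. Lemmas~\ref{LBrunnian} and~\ref{LNatural}(i) now give $\Phi_J^r=0$. Thus $K$ is homotopy Golod of order $r$.

Suppose that $\Z_K$ is a co-$H$-space. By (b) there are retractions $\Z_K\to S_i$, each constant on the other spheres of $W'$. The comultiplication combines them into a map $\Z_K\to W'$ whose composite with $u|_{W'}$ is a homology isomorphism, hence a homotopy equivalence. This forces $\alpha=0$. However, $\alpha$ is, up to sign, the basic product $[\cdots[e_1,e_2],\ldots,e_{r+1}]$ or its composite with $\eta$. Both are non-zero by Hilton's theorem \cite{Hilton}, a contradiction.

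Finally let $\theta=e_1\eta$. Then $\alpha$ factors through $\eta$, so the mapping cone $C_\eta$ maps to $U$ with degree $\pm1$ on the top cell. The space $C_\eta$ is a suspension in these dimensions. Together with $u$ and the maps $s_J$ of Proposition~\ref{PCriterion}, this gives a map
\[
C_\eta\vee\bigvee_{\emptyset\neq J\subsetneq V\cup c}\hZ_{K_J}\longrightarrow\Z_K.
\]
By \eqref{EBBCG} it is injective on cohomology over every field. Its source is a suspension, where all products and Massey products of positive degree classes are zero. By naturality the same holds in $\Z_K$, so $K$ is Golod.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TSharp}]
(i) If $K$ is $k$-neighbourly, then $r+1$ disjoint non-faces use at least $(r+1)(k+1)$ vertices and satisfy $\sum_j(|g_j|-2)\geq(r+1)(k-1)$. For $k=2$ these inequalities already follow from $|g_j|\geq3$. So Theorem~\ref{TMain} applies.

(ii) Start from $A=L=\bd\Delta^a$, apply Lemma~\ref{LStep} $r-1$ times, and form the complex $K$ of Proposition~\ref{PFinal}. It has $(r+1)m$ vertices, and $L*\bd\Delta^c$ has dimension
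\[
\delta=(r+1)(m-2)+1=(r+1)(k-1)+1.
\]
Join $K$ with a simplex, possibly empty, to get a complex $K^+$ on $n$ vertices. Its new full subcomplexes are cones, so $K^+$ is homotopy Golod of order $r$. Let $K^-$ be the $\delta$-skeleton of $K^+$. Both complexes are $k$-neighbourly.

Each $\hK^+_J/\hK^-_J$ has cells only in dimensions at least $\delta+2$, and each $\hK^\pm_J$ is simply connected. So the cofibre of the inclusion of $\cQ_I^r$ for $K^-$ into $\cQ_I^r$ for $K^+$ has no reduced homology below degree $|I|+\delta+2$. The space $\Sigma^{|I|-1}\hK^-_I$ has dimension at most $|I|+\delta$. Hence the vanishing of $\Phi_I^r$ for $K^+$ implies its vanishing for $K^-$.

Suppose that $\Z_{K^-}$ were a co-$H$-space. The full subcomplex of $K^-$ on $V\cup c$ lies between $L*\bd\Delta^c$ and $K$, and its moment-angle complex would be a suspension. Lemma~\ref{LNatural}(iii) and \eqref{EJoin} would give $\Phi_{V\cup c}=0$ for $K$. All other $\Phi_J$ vanish for $K$, so $\Z_K$ would be a co-$H$-space by Proposition~\ref{PCriterion}. This contradicts Proposition~\ref{PFinal}, so $K^-$ is the required complex.
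\end{proof}

\begin{proof}[Proof of Theorem~\ref{TGolod}]
Start from the pair of Lemma~\ref{LHopf}, and apply Lemma~\ref{LStep} $r-1$ times. Proposition~\ref{PFinal} gives an example on $(r+1)(k+1)+5$ vertices. For larger $n$, join it with a simplex. This keeps it $k$-neighbourly and homotopy Golod of order $r$, and does not change the homotopy type of $\Z_K$.
\end{proof}

\end{document}
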